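\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\Sigma_{0,\infty}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\hU}{\widehat{\mathcal{U}}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\GT}{\widehat{\mathrm{GT}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title{The Grothendieck--Teichm\"uller group as the outer\\
automorphism group of a universal mapping class group}
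\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a finitely presented group $\U$ which contains the mapping class
groups of all compact genus zero surfaces, and whose relative profinite
completion has the Grothendieck--Teichm\"uller group $\GT$ as its outer
automorphism group. No continuity or inertia condition is imposed on the
automorphisms. We also settle the conjecture of Funar and Kapoudjian on the
automorphisms of the completion of their group $\B\subset\U$. Every
automorphism of Thompson's group $V$ lifts, as they predicted, but the kernel is
much larger than they expected. For $\B$, one obtains $\GT$ on dividing by the
locally inner automorphisms.
\end{abstract}

\section{Introduction}

Grothendieck proposed to study $\mathrm{Gal}(\overline{\Q}/\Q)$ through its
action on the tower of all profinite mapping class groups. In genus zero, the
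symmetries of the tower form Drinfeld's group $\GT$ (\cite{Dr,HS}). A tower
consists of infinitely many groups and maps, and Funar and Kapoudjian asked in
\cite{FK} whether one group could take its place. Their candidate was the
universal mapping class group $\B$. This is a finitely presented group of mapping
classes of the sphere minus a Cantor set, $\s=S^2\setminus C$. It is an extension
of Thompson's group $V$ by the union $K^*_\infty$ of the pure mapping class groups
of the compact subsurfaces.

\begin{definition}
Let $G$ be a group of mapping classes of $\s$, and let $PG$ be the subgroup acting
trivially on $C$. Let $\widehat{PG}$ be the direct limit of the profinite
completions of the finitely generated subgroups of $PG$. The {\em relative
profinite completion} $\widehat G$ is the quotient of $\widehat{PG}\rtimes G$
which identifies the two copies of $PG$. The symbols $\Aut(\widehat G)$ and
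$\Out(\widehat G)$ refer to all automorphisms of the abstract group $\widehat G$.
\end{definition}

Kapoudjian showed that $\GT$ acts on $\hB$ (see \cite[Theorem 8.10]{FKS}, and
\cite{LS} for the earlier case of the Ptolemy groupoid). According to \cite{FK},
an extension $\GT_e$ of $\GT$ by $\hZ$ embeds into $\Out(\hB)$. It is conjectured
there that
\begin{equation}\label{conj}
1\to\GT_e\to\Out(\hB)\to\Out(V)\to 1
\end{equation}
is exact, and that $\Out(V)=\Z/2\Z$. The group $\Out(V)$ has since turned out to
be infinite (\cite{BCMNO}). This leaves two questions: whether \eqref{conj} is
exact, and whether some finitely presented group containing the tower has the
desired automorphisms. Our main result answers the second one.

\begin{theorem}\label{main}
There is an explicit group $\U$ of mapping classes of $\s$, containing $\B$, which
is finitely presented (and of type $F_\infty$) and satisfies
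\[\Aut(\hU)=\hU\rtimes\GT,\qquad \Out(\hU)\cong\GT .\]
\end{theorem}

The group $\U$ is obtained from $\B$ by adjoining lifts of the dyadic adding
machine, an involution, and the product of the Dehn twists along all circles of
the canonical pants decomposition (Section 2).

For the first question, call an automorphism of $\hB$ {\em locally inner} if, on
the completed pure mapping class group of each compact subsurface, it agrees with
some inner automorphism of $\hB$. Write $\Gamma_{0,r}$ for the pure mapping class
group of the sphere with $r$ marked points.

\begin{theorem}\label{mainB}
\begin{enumerate}
\item The locally inner automorphisms form a normal subgroup $L$, and
$\Aut(\hB)=L\rtimes\GT$.
\item Every automorphism of $V$ is induced by a homeomorphism of $\s$ normalizing
$\B$. Hence the natural map $\Out(\hB)\to\GT\times\Out(V)$ is onto.
\item The kernel of this map contains $\hG_{0,r}$ for arbitrarily large $r$.
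\end{enumerate}
\end{theorem}

Thus \eqref{conj} is exact at $\Out(V)$. It is not exact in the middle, since the
kernel in part 3 would then be $\hZ$.

The closest earlier results concern one level of the tower at a time. Hoshi,
Minamide and Mochizuki (\cite{HMM}) proved that
$\Out(\hG_{0,r})=\GT\times\mathcal S_r$ for $r\geq 5$. Minamide and Nakamura
(\cite{MN}) deduced that $\GT$ is the outer automorphism group of the completed
full mapping class group of such a punctured sphere. The theorem of \cite{HMM} is
an essential input here. What we add is that the abstract groups $\hB$ and $\hU$
remember the whole tower of forgetful maps (Section 4), and an analysis of the
automorphisms which come from infinity (Sections 5 and 6). For the discrete group
$\B$, Aramayona and Funar (\cite{AF}) showed that all automorphisms are induced by
homeomorphisms.

Our results are confined to genus zero, and they do not decide whether
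$\mathrm{Gal}(\overline{\Q}/\Q)$ is all of $\GT$.

\section{The construction}

All homeomorphisms and embeddings of surfaces preserve the orientation. Standard
facts on mapping class groups and on Thompson's groups are taken from \cite{FM}
and \cite{CFP}.

\subsection{The surface $\s$ and the group $\B$}

Let $D$ be the closed unit disc in $\mathbb C\subset S^2$, and put
$s_0(z)=z/4-1/2$ and $s_1(z)=z/4+1/2$. For a binary word $v=i_1\cdots i_n$ of
{\em level} $|v|=n$, put $s_v=s_{i_1}\cdots s_{i_n}$ and $D_v=s_v(D)$. Our Cantor
set is $C=\bigcap_n\bigcup_{|v|=n}D_v$, and the sets $C_v=C\cap D_v$ are called
{\em cones}. The circles $\partial D_v$, $v\neq\emptyset$, form the canonical pants
decomposition of $\s$. Let $t_v$ be the right Dehn twist along $\partial D_v$. On
the sphere one has $t_\emptyset=1$ and $t_0=t_1$.

We identify $C$ with the ring $\Z_2$ of $2$-adic integers by
$i_1i_2\cdots\mapsto\sum i_j2^{j-1}$. All formulas for maps of $C$ are written in
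this coordinate; for example $s_i(x)=2x+i$. Words of level $n$ are the residue
classes modulo $2^n$, and $\Z\subset C$ is the set of eventually constant
sequences.

A {\em rigid map} is a map $s_{v'}s_v^{-1}:D_v\to D_{v'}$. A map is {\em rigid at}
$x\in C$ if it agrees with a rigid map near $x$. The group $\B$ of \cite{FK}
consists of the classes of the homeomorphisms of $(S^2,C)$ which are rigid at every
point of $C$. It acts on $C$ as Thompson's group $V$. The kernel of this action is
$K^*_\infty=\bigcup_{n\geq1}K_n$, where $K_n$ is the pure mapping class group of the
compact surface obtained by removing from $S^2$ the interiors of the discs of
level $n$.

\begin{lemma}\label{cc}
Let $E,E'\subset S^2$ be two closed discs, or two closed annuli, which meet $C$ and
whose boundaries miss $C$. Any homeomorphism $E\to E'$ can be modified, away from
the boundary, so that it maps $C\cap E$ onto $C\cap E'$ and is rigid at every point
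of $C\cap E$.
\end{lemma}

\begin{proof}
Cut $C\cap E$ and $C\cap E'$ into the same number of cones, so small that their
discs lie in the interiors of $E$ and $E'$. In a connected surface, any two families
of equally many disjoint parametrized discs are ambient isotopic.
\end{proof}

\subsection{The group $\U$}

Let $\pi$ be a homeomorphism of $D$, the identity near $\partial D$, which exchanges
$D_0$ and $D_1$ by a half-twist and satisfies $\pi s_i=s_{1-i}$. We choose its
direction so that $\pi^2$ is isotopic to $t_\emptyset t_0^{-1}t_1^{-1}$ in the pair
of pants bounded by $\partial D,\partial D_0,\partial D_1$. Let $\pi_v$ be
$s_v\pi s_v^{-1}$, extended by the identity. For an integer valued function $k$ on
the set of words, put
\[ w_k=\lim_{n\to\infty}\ \prod_{|v|=0}\pi_v^{k(v)}\prod_{|v|=1}\pi_v^{k(v)}\cdots
\prod_{|v|=n}\pi_v^{k(v)} .\]
This is a homeomorphism of $(S^2,C)$. It permutes the discs of each level, and
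hence acts on words. The $w_k$ are the braided tree automorphisms studied by Skipper
and Zaremsky (\cite{SZ}). From $\pi s_i=s_{1-i}$ one gets
\begin{equation}\label{wreath}
w_kw_l=w_{k\circ w_l+l},\qquad w_k\,s_v=s_{w_k(v)}\,w_{k(v\,\cdot)} .
\end{equation}
Write $v^-$ for the word $v$ with its last letter removed. As mapping classes,
\begin{equation}\label{even}
w_{2k}=\prod_{v\neq\emptyset}t_v^{\,k(v)-k(v^-)} .
\end{equation}
For instance $t_v=w_{2k}$ when $k$ is the indicator function of the words beginning
with $v$.

For $x\in C$, let $\rho_x$ be the indicator function of the prefixes of $x$. Let
$e_x$ be the indicator function of the words $v$ such that $v^-$ is a prefix of $x$
and $v$ is not. There is one such word at each level $j\geq1$, the class of
$x+2^{j-1}$. We single out the mapping classes
\[ r_x=w_{2\rho_x}=\prod_v t_v^{-e_x(v)},\qquad
\tau=w_{2|\cdot|}=\prod_v t_v,\qquad \mu=w_{\mathbf 1}. \]
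The class $\mu$ has order two, commutes with $\tau$, and acts on $C$ by
$x\mapsto-1-x$. The homeomorphism $w_{\rho_{-1}}$ acts on $C$ as the adding machine
$a(x)=x+1$, and $w_{\rho_0}$ acts as $a^{-1}$.

\begin{definition}
A homeomorphism $g$ of $(S^2,C)$ is {\em admissible} if near each $x\in C$ it has the
form $\varrho\circ w_{m\rho_x}$, where $\varrho$ is a rigid map and $m=m_g(x)$ is an
integer which vanishes for $x\notin\Z$. Let $\U_0$ be the set of mapping classes of
admissible homeomorphisms. The group $\U$ is generated by $\U_0$, $\tau$ and $\mu$.
\end{definition}

Since $w_{m\rho_x}$ is rigid at all points other than $x$, the function $m_g$ has
finite support. Every finitely supported $f:\Z\to\Z$ occurs, since \eqref{wreath}
gives
\begin{equation}\label{trans}
m_{w_k}=f\qquad\mbox{for}\quad k=\sum_x f(x)\rho_x .
\end{equation}

\subsection{The group $\U$ as an extension of a piecewise affine group}

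Let $\Lambda$ be the group of homeomorphisms of $C$ which are locally of the form
$x\mapsto 2^nx+b$, with $n\in\Z$ and $b\in\Z[1/2]$. This is the group that
Nekrashevych (\cite{Ne}) attaches to the adding machine. Put
$\Lambda^{\pm}=\Lambda\rtimes\langle\mu\rangle$.

\begin{proposition}\label{structure}
\begin{enumerate}
\item $\U_0$ is a group. The function $m_g$ depends only on the class of $g$,
satisfies $m_{gg'}=m_g\circ g'+m_{g'}$, and vanishes exactly when $g\in\B$.
\item $\U_0$ is normal in $\U$, with finitely generated abelian quotient.
\item $\U$ acts on $C$ as $\Lambda^\pm$. The kernel $P\U$ is generated by
$K^*_\infty$, $\tau$ and the $r_x$, $x\in\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that a rigid map $\varrho$ sends $x$ to $y$. By the second formula in
\eqref{wreath}, one has $w_{m\rho_y}\varrho=\varrho' w_{m\rho_x}$ near $x$, with
$\varrho'$ rigid. Together with the first formula, this shows that admissible
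homeomorphisms form a group on which the cocycle identity holds.

Let $g$ be admissible and trivial on $C$. Then $m_g$ is even, because for odd $m$ the
map $w_{m\rho_x}$ changes every letter of $x$. By \eqref{trans}, $g$ is the product
of a homeomorphism equal to the identity near $C$ and of $\prod r_x^{m_g(x)/2}$. The
latter multitwist lies in $K^*_\infty$ only if $m_g=0$. Hence $m_g=0$ when $g$ is
isotopic to the identity, and part 1 follows.

By \eqref{wreath}, conjugation by $\mu$ preserves rigid maps and sends $w_{m\rho_x}$
to $w_{m\rho_{\mu(x)}}$. So $\mu$ normalizes $\U_0$. An admissible $g$ induces a
bijection between two cofinite sets of discs $D_v$, so that
$g\tau g^{-1}\tau^{-1}\in K^*_\infty$. This proves part 2.

The image of $\U_0$ lies in $\Lambda$. Conversely, an element of $\Lambda$ acts on
each small cone by a map $s_{v'}a^js_v^{-1}$ with $j\in\Z$. So $\Lambda$ is generated
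by $V$ and the maps $s_vas_v^{-1}$, extended by the identity, and these lift to
$\U_0$. Finally, an element $g\tau^j\mu^\epsilon$, with $g\in\U_0$ and
$\epsilon\in\{0,1\}$, is trivial on $C$ only if $\epsilon=0$ and $g$ is trivial on
$C$. Such $g$ were described above.
\end{proof}

\section{The group $\U$ is finitely presented}

We follow the method used by Belk, Hyde and Matucci for finite germ extensions
(\cite{BHM}). Two results are needed.
\begin{itemize}
\item If a group acts on a contractible complex with finitely many orbits of cells in
each dimension, and with cell stabilizers of type $F_\infty$, then it is of type
$F_\infty$ (Brown, \cite{Br}). In particular, HNN extensions of groups of type
$F_\infty$ along subgroups of type $F_\infty$ are of type $F_\infty$.
\item The asymptotically rigid mapping class group of a compact orientable surface $O$
minus a Cantor set is of type $F_\infty$. This is the group $\B_{2,1}(O,\mathbb S^2)$
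of \cite{ABFPW}, where the result is proved.
\end{itemize}

\begin{lemma}\label{stab}
For every finite $X\subset\Z$, the subgroup of $\B$ fixing $X$ pointwise is of type
$F_\infty$.
\end{lemma}

\begin{proof}
Write $X=\{x_1,\ldots,x_r\}$ and $x_j=v_ji_ji_ji_j\cdots$, where the discs
$E_j=D_{v_j}$ are disjoint and do not cover $C$. Let $G_j\subset\B$ consist of the
classes of the homeomorphisms, rigid at all points of $C$, which fix $x_1,\ldots,x_j$
and are the identity on $E_{j+1},\ldots,E_r$. Then
$G_0\cong\B_{2,1}(O,\mathbb S^2)$, where $O$ is a sphere with $r$ holes.

The rigid germs fixing $x_j$ form an infinite cyclic group, generated by
$s_{v_ji_j}s_{v_j}^{-1}$. By Lemma \ref{cc} some $g\in G_j$ equals this map on $E_j$
and is the identity on the other discs $E_i$. The elements of $G_j$ with trivial germ
at $x_j$ form the increasing union of the groups $g^nG_{j-1}g^{-n}$. So $G_j$ is an
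ascending HNN extension of $G_{j-1}$, and the lemma follows by induction on $j$.
\end{proof}

\begin{proposition}\label{finite}
The group $\U$ is of type $F_\infty$.
\end{proposition}

\begin{proof}
By Proposition \ref{structure} it suffices to treat $\U_0$. The finitely supported
functions $\Z\to\mathbb R$ form a contractible cube complex, whose vertices are the
integer valued functions. The group $\U_0$ acts on it on the right by
$f\cdot g=f\circ g+m_g$. The stabilizer of $0$ is $\B$, and the action is transitive on
vertices by \eqref{trans}. So every $n$-cube is equivalent to a cube $[0,1]^X$ with
$X\subset\Z$ and $|X|=n$. The group $V$ has finitely many orbits of such sets $X$. The
stabilizer of $[0,1]^X$ contains the group of Lemma \ref{stab} with finite index. Now
apply Brown's theorem.
\end{proof}

\section{The completed groups versus the tower of forgetful maps}

We embed $\hB$ and $\hU$ into a group $\bA$ of symmetries of the tower. We then show
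that all their automorphisms are conjugations in $\bA$.

\subsection{The inverse limit and its multitwists}

For a finite set $X\subset C$, let $\Gamma_X$ be the pure mapping class group of
$(S^2,X)$. Forgetting points defines the profinite group
\[\bP=\varprojlim_X\hG_X,\]
with projections $p_X$. Pure mapping classes of $\s$ map to $\bP$.

For $|X|\geq4$ and $x\in X$, the kernel $N_x$ of $\hG_X\to\hG_{X\setminus x}$ is the
completed fundamental group of $S^2\setminus(X\setminus x)$, based at $x$. It is a
nonabelian free profinite group, so its commutator subgroup has trivial centralizer in
it (see \cite[Chapter 8]{RZ}). By induction on $|X|$, the same holds for $\hG_X$. In
particular $\hG_X$ and $\bP$ have trivial centre.

A {\em multitwist} is an element $\prod_v t_v^{f(v)}$ of $\bP$, with $f(v)\in\hZ$. The
product converges because each $p_X$ kills almost all $t_v$. Let $\Theta$ be the compact
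group of all multitwists, and $\Theta_n$ the subgroup of those involving only levels
$>n$. A {\em transversal} of level $n$ is a set having exactly one point in each cone of
level $n$.

\begin{lemma}\label{inj}
\begin{enumerate}
\item The exponent of a multitwist along each circle of the pants decomposition is
determined by its images in the abelianizations of the groups $\hG_X$, $|X|=4$.
\item For $n\geq2$, the map $\hK_n\times\Theta_n\to\bP$ is injective. If $X$ is a
transversal of level $n$, then $\hK_n\cap\ker p_X\subset\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two pairs of pants adjacent to a circle form a four-holed sphere. Let $X$ have one
point in each of its holes. The twist along this circle maps to a basis element of
$\hG_X^{ab}\cong\hZ^2$, and the twists along all other circles map to $1$. This proves
part 1.

If $X$ is a transversal, then $p_X$ kills $\Theta_n$, and the kernel of the surjection
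$K_n\to\Gamma_X$ is generated by the $t_v$ with $|v|=n$. Profinite completion is right
exact, so part 2 follows from part 1.
\end{proof}

By Proposition \ref{structure}, every finitely generated subgroup of $P\U$ lies in a
product $K_n\times\Z^r$. The second factor is generated by the parts of level $>n$ of
$\tau$ and of finitely many $r_x$. The functions $\mathbf 1$ and $e_x$ are independent
over $\hZ$ on long words. Lemma \ref{inj} therefore identifies $\widehat{P\U}$ with a
dense subgroup of $\bP$, and
\begin{equation}\label{sandwich}
\hK_\infty:=\widehat{P\B}=\bigcup_n\hK_n\ \subset\ \widehat{P\U}\ \subset\
\bigcup_n\,(\hK_n\times\Theta_n).
\end{equation}
Moreover, a multitwist lies in $\widehat{P\U}$ if and only if its exponent function
agrees, outside a finite set of words, with an element of
\[ M=\hZ\,\mathbf 1\oplus\bigoplus_{x\in\Z}\hZ\,e_x .\]

The next lemma is a case of the known description of centralizers of profinite Dehn
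twists (\cite{Bo,HM}). We include a proof.

\begin{lemma}\label{central}
For $n\geq1$, the centralizer in $\bP$ of $\tau_n=\prod_{|v|\geq n}t_v$ is
$Z=\hK_n\Theta_n$. In particular the centralizer of $\tau$ is $\Theta$.
\end{lemma}

\begin{proof}
The group $Z$ is compact and centralizes $\tau_n$. So it suffices to show that any
$\gamma\in\hG_X$ commuting with $p_X(\tau_n)$ lies in $p_X(Z)$. We use induction on $|X|$.
If $|X|\leq3$, or if no disc of level $n$ contains two points of $X$, then
$p_X(Z)=\hG_X$. Otherwise let $v$ be a longest word such that $D_v$ contains at least two
points of $X$. Then $|v|\geq n$, and $D_v\cap X$ is a pair $\{x,y\}$. By the induction
hypothesis we may assume that $\gamma\in N_x$.

Remove from $S^2$ open discs around the points of $X\setminus x$. Take the disc around $y$
inside $D_v$, with $x$ on its boundary, and take the others small. This gives a compact
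surface $S$ with $N_x=\widehat\pi_1(S,x)$. Conjugation by $p_X(\tau_n)$ acts on $N_x$ as a
product $\theta$ of right twists along disjoint curves of $S$. One of these curves,
$\partial D_v$, is parallel to the boundary circle through $x$.

Let $S'\to S$ be a connected Galois cover of finite degree $d$, and let $Y$ be the fibre
over $x$. Then $\theta^d$ lifts to $\theta'=\prod_c t_c^{n_c}$, where $c$ runs over the
components of the preimages of our curves, and all $n_c>0$. For $\xi\in H_1(S',Y;\Q)$, with
a suitable sign for the intersection pairing,
\[\theta'\xi-\xi=\sum_c n_c\langle\xi,c\rangle[c].\]
Pairing with $\xi$ gives $\sum n_c\langle\xi,c\rangle^2$. So a class fixed by $\theta'$ is
orthogonal to every $c$. This is a linear statement, and it remains true over $\Q_\ell$.

Lifting loops from a chosen point of $Y$ extends to a continuous map
$N_x\to H_1(S',Y;\Z_\ell)$, which intertwines $\theta^d$ and $\theta'$. The lift of $\gamma$
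is thus orthogonal to all components of the preimage of $\partial D_v$. Hence it starts and
ends on the same boundary circle of $S'$. This means that $\gamma$ maps to a power of the
boundary loop through $x$ in the deck group. Since the cover was arbitrary, $\gamma$ is a
profinite power of this loop. As an element of $\hG_X$ the loop is $p_X(t_v)^{\pm1}$, which
lies in $p_X(Z)$.
\end{proof}

\subsection{The symmetries of the tower}

\begin{definition}
Let $\bA$ be the group of pairs $(h,\Phi)$, where $h$ is a homeomorphism of $C$ and $\Phi$ is
a continuous automorphism of $\bP$ such that $\Phi(\ker p_X)=\ker p_{h(X)}$ for all $X$.
\end{definition}

Conjugation embeds $\bP$ as a normal subgroup of $\bA$. Every mapping class of $\s$ also
defines an element of $\bA$. Let $\bM$ be the subgroup generated by $\bP$ and the mapping
classes. Its elements acting trivially on $C$ are those of $\bP$. By \eqref{sandwich} we have
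$\hB\subset\hU\subset\bM$.

We use the following two facts about $\GT$.
\begin{itemize}
\item The group $\GT$ acts on the profinite completion of the groupoid of parenthesized
braids. The action fixes objects and underlying permutations, and commutes with cabling and
with erasing strands. An element $\sigma$ raises the braiding of two strands to a power
$\lambda(\sigma)\in\hZ^\times$ (\cite{Dr}; see also \cite{Fr,Ho}). The action descends to the
quotient $\hG_{0,r}$ of the completed pure braid group, and gives the standard outer action.
\item For $r\geq5$, this outer action and the permutations of the marked points give an
isomorphism $\GT\times\mathcal S_r\to\Out(\hG_{0,r})$ (\cite[Corollary C]{HMM}).
\end{itemize}

\begin{proposition}\label{ambient}
One has $\bA=\bM\rtimes\GT$, where $\GT$ acts trivially on $C$ and normalizes both $\hB$ and
$\hU$.
\end{proposition}

\begin{proof}
A finite set $X\subset C$ is ordered from left to right, and parenthesized by the discs
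$D_v$. So $\GT$ acts on each $\hG_X$, compatibly with the forgetful maps. This embeds $\GT$
into $\bA$, and $\GT\cap\bM=1$ because the outer action is faithful.

Any mapping class has a representative $g$ supported in $D$. It defines a parenthesized
braid $g_X$ from $X$ to $g(X)$. For $\sigma\in\GT$ one has
\[\sigma g\sigma^{-1}=g\kappa,\qquad \kappa=\big(g_X^{-1}\sigma(g_X)\big)_X\in\bP .\]
Hence $\GT$ normalizes $\bM$. If $g=w_k$, then $g_X$ is an iterated cabling of the two-strand
braids $\pi^{k(v)}$. Therefore
\begin{equation}\label{gtw}
\sigma w_k\sigma^{-1}=w_k\,w_{2k}^{(\lambda(\sigma)-1)/2}.
\end{equation}
In particular $\sigma t_v\sigma^{-1}=t_v^{\lambda(\sigma)}$.

The group $\B$ is generated by the $t_v$ together with the classes $g$ which move the discs
of one partition of $C$ into cones onto those of another, without rotating them. For such a
$g$, all the $g_X$ are obtained from one parenthesized braid $\beta$, by replacing its strands
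with trivial (possibly empty) braids. So $\kappa$ is the image of the profinite pure braid
$\beta^{-1}\sigma(\beta)$, and lies in some $\hK_n$. Thus $\sigma\B\sigma^{-1}\subset\hB$.

The group $\U$ is generated by $\B$ and by elements $w_k$ such that $w_{2k}\in P\U$, namely
$\tau$, $\mu$ and those in \eqref{trans}. So \eqref{gtw} gives $\sigma\U\sigma^{-1}\subset\hU$.
Both $\widehat{P\B}$ and $\widehat{P\U}$ are directed unions of closures of finitely generated
subgroups. By continuity, $\sigma$ normalizes $\hB$ and $\hU$.

It remains to show that $(h,\Phi)\in\bA$ lies in $\bM\cdot\GT$. Every homeomorphism of $C$
extends to $S^2$, so we may assume that $h=1$. For $|X|\geq5$, the outer class induced by
$\Phi$ on $\hG_X$ is the product of some $\sigma_X\in\GT$ and a permutation of $X$. The
subgroups $N_x$ are distinct, and each is preserved by $\Phi$ and by $\GT$. So the permutation
is trivial. By compatibility with the forgetful maps, $\sigma_X=\sigma$ does not depend on $X$.
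On each $\hG_X$, the automorphism $\Phi\sigma^{-1}$ is conjugation by a unique element. These
elements are compatible, so $\Phi\sigma^{-1}\in\bP$.
\end{proof}

\subsection{Automorphisms respect the tower}

We need two general theorems. By Nikolov and Segal (\cite{NS}), every homomorphism from a
topologically finitely generated profinite group to a profinite group is continuous. By Rubin
(\cite{Ru}), every automorphism of a locally dense group of homeomorphisms of $C$ is
conjugation by a homeomorphism. Any group of homeomorphisms containing $V$ is locally dense.

\begin{proposition}\label{rigid}
Let $G$ be $\hB$ or $\hU$. Every automorphism $\phi$ of $G$ is conjugation by a unique element
of $\bA$. Hence $\Aut(G)=N_{\bM}(G)\rtimes\GT$, where $N_{\bM}(G)$ is the normalizer of $G$ in
$\bM$.
\end{proposition}

\begin{proof}
{\em Step 1: the subgroup $P=G\cap\bP$ is characteristic.} It is residually finite. We show
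that a normal subgroup $N$ containing some $g\notin P$ is not residually finite.

Write $g=\kappa g_0$, where $\kappa\in\hK_n\Theta_n$ and $g_0$ is a homeomorphism sending every
small disc $D_v$ to a disc $D_{v'}$. Choose $v$ with $|v|,|v'|\geq n$ and
$D_v\cap D_{v'}=\emptyset$. Let $F\subset\B$ be the copy of Thompson's group $F$ which is
supported in $D_v$ and preserves the real axis. Write $\kappa=\kappa'\kappa''$, where $\kappa''$
collects the twists along circles interior to $D_v$. Then $\kappa''$ commutes with
$g_0Fg_0^{-1}$, and $\kappa'$ commutes with $F$. So $gFg^{-1}$ commutes with $F$, and
$[[\xi,g],\eta]=[\xi,\eta]$ for $\xi,\eta\in F$. Thus $N$ contains the infinite simple group
$[F,F]$.

So $P$ is the largest residually finite normal subgroup of $G$. By Rubin's theorem, $\phi$ acts
on $G/P$ as conjugation by a homeomorphism $h$ of $C$.

\smallskip\noindent
{\em Step 2: twists which are trivial in $\Gamma_X$.} Fix $X$ with $|X|\geq4$, and let $G_X$ be
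the subgroup of $G$ fixing $X$ pointwise. The map $p_X$ extends to $G_X$, since $G_X$ acts on
$\hG_X$ by inner automorphisms. As $\phi(G_X)=G_{h(X)}$, we get a homomorphism
\[\psi=p_{h(X)}\circ\phi:G_X\to\hG_{h(X)} .\]
Let $A$ be a disc which meets $C$, whose boundary misses $C$, and which contains at most one
point of $X$. Let $t_A$ be the twist along $\partial A$. We claim that $\psi(t_A)$ commutes with
$\psi(\hK_n)$ for every $n$.

It suffices to check this in a finite quotient of $\hG_{h(X)}$, say of order $d$. Choose
$x\in A\cap C$ with $A\cap X\subset\{x\}$, and nested discs
\[A_{-1}\supset A_0=A\supset A_1\supset\cdots\supset A_{d+1}\ni x\]
with boundaries missing $C$. We require that $A_1,\ldots,A_{d+1}$ be discs $D_v$ of level
$\geq n$, and that each annulus between consecutive discs meet $C$ and miss $X$. By Lemma
\ref{cc} there is $g\in\B$, supported between $\partial A_{-1}$ and $\partial A_{d+1}$, with
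$g(A_i)=A_{i+1}$ for $0\leq i<d$. Then $g\in G_X$, and $g^dt_Ag^{-d}=t_{A_d}$ commutes with
$\hK_n$. Since $\psi(g)^d$ is trivial in the quotient, the claim follows.

\smallskip\noindent
{\em Step 3: $\psi$ kills $P\cap\ker p_X$.} Let $n$ be so large that the discs of level $n$
separate the points of $X$. By the Birman exact sequence, the kernel of $K_n\to\Gamma_X$ is
generated by twists $t_A$ as in Step 2. Its closure is $\hK_n\cap\ker p_X$, and $\psi$ is
continuous on $\hK_n$. Hence $\psi(\hK_\infty\cap\ker p_X)$ commutes with $\psi(\hK_\infty)$.

Now $\psi(P)=\hG_{h(X)}$, and $[P,P]\subset\hK_\infty$ by \eqref{sandwich}. So
$\psi(\hK_\infty)$ contains all commutators and has trivial centralizer. Thus $\psi$ kills
$\hK_\infty\cap\ker p_X$. If $g\in P\cap\ker p_X$, then $[g,P]\subset\hK_\infty\cap\ker p_X$.
So $\psi(g)$ is central, hence trivial.

\smallskip\noindent
{\em Step 4: conclusion.} The same applies to $\phi^{-1}$. So $\phi$ induces compatible
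isomorphisms $\hG_X\to\hG_{h(X)}$, which are automatically continuous. They define an element
$H=(h,\Phi)\in\bA$ such that $\Phi=\phi$ on $P$. For $g\in G$, the elements $\phi(g)$ and
$HgH^{-1}$ of $\bA$ act in the same way on $C$ and on the dense subgroup $P$ of $\bP$. So they
are equal. The element $H$ is unique because $P$ is dense and $V$ has trivial centralizer among
the homeomorphisms of $C$. The last assertion follows from Proposition \ref{ambient}.
\end{proof}

\section{The automorphisms of $\hU$}

By Propositions \ref{finite} and \ref{rigid}, Theorem \ref{main} is reduced to the equality
$N_{\bM}(\hU)=\hU$. We begin with the action on $C$. The following lemma is in the spirit of the
flip conjugacy theorem for orbit equivalences (\cite{BT}).

\begin{lemma}\label{affine}
A homeomorphism $h$ of $C$ which normalizes $\Lambda^\pm$ belongs to $\Lambda^\pm$.
\end{lemma}

\begin{proof}
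The element $g=ha^2h^{-1}$ is a square in $\Lambda^\pm$, so it lies in $\Lambda$. For large $N$,
it is given by a single affine formula on each set $h(C_v)$ with $|v|=N$, and it permutes these
sets. Its power $ha^{2^N}h^{-1}$ preserves each of them, and acts on it by a map
$x\mapsto2^nx+b$ with $b\in\Z[1/2]$. Comparing Haar measures gives $n=0$. So
$h(x+2^N)=h(x)+b$ on $C_v$. By continuity, $h$ is affine on $C_v$ with slope in $\Z[1/2]$. The
same holds for $h^{-1}$, so all slopes of $h$ have the form $\pm2^n$.

Since $V$ is perfect, $hVh^{-1}\subset\Lambda$. Since the orbits of $V$ are dense, the slopes of
$h$ all have the same sign. Finally, each $x\in\Z$ is fixed by an element of $V$ having slope $2$
at $x$. So $h(x)$ is fixed by a map $y\mapsto2y+b$ with $b\in\Z[1/2]$, and $h(x)\in\Z[1/2]$. As
$\Z$ is dense in $C$, the constant terms of $h$ lie in $\Z[1/2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
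Let $H\in\bM$ normalize $\hU$. We multiply $H$ by elements of $\hU$ until it visibly lies in
$\hU$. By Lemma \ref{affine} and Proposition \ref{structure}, we may assume that $H\in\bP$.

By \eqref{sandwich}, $H\tau H^{-1}$ lies in some $\hK_n\Theta_n$. So it commutes with every $t_v$
of level $\geq n$. For such $v$, the element $H^{-1}t_vH$ commutes with $\tau$, and is a
multitwist by Lemma \ref{central}. It has the same image as $t_v$ in every $\hG_X^{ab}$, so it
equals $t_v$ by Lemma \ref{inj}. Thus $H$ commutes with $\tau_n$, and Lemma \ref{central} gives
$H\in\hK_n\Theta_n$. We may therefore assume that $H=\prod_vt_v^{f(v)}$.

From now on, functions on words are taken modulo functions of finite support. An element
$g\in\U$ acts on long words. The commutator $g^{-1}HgH^{-1}\in\hU$ is, up to an element of
$\hK_\infty$, the multitwist with exponents $f\circ g-f$. Hence
\[f\circ g-f\in M\qquad\mbox{for all } g\in\Lambda .\]

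Take first $g=a$, and write $f\circ a-f=u\mathbf 1+\sum_xu_xe_x$. The map $a$ permutes the $2^j$
words of level $j$ cyclically. Summing over them gives $2^ju+\sum u_x=0$ for all large $j$. So
$u=0$ and $\sum u_x=0$. Since $e_x\circ a=e_{x-1}$, there is $f'\in M$ with
$f'\circ a-f'=\sum u_xe_x$. Replacing $f$ by $f-f'$, we may assume that $f\circ a=f$. Then
$f(v)=\nu(|v|)$ for some function $\nu$.

Take next an element $g\in V$ which is the identity on one cone and lengthens words by one letter
on another. Then $f\circ g-f$ vanishes on the first cone, and equals $\nu(|v|+1)-\nu(|v|)$ on the
second. But an element of $M$ takes one and the same value at all words, with a bounded number of
exceptions at each level. So $\nu(j+1)=\nu(j)$ for large $j$. Thus $f\in M$ and $H\in\hU$.
\end{proof}

\section{The automorphisms of $\hB$ and of Thompson's group $V$}

We prove the three parts of Theorem \ref{mainB} in turn.

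\subsection{Locally inner automorphisms}

By Proposition \ref{rigid}, part 1 amounts to the following.

\begin{proposition}
An element of $\bA$ normalizing $\hB$ is locally inner if and only if it lies in $\bM$.
\end{proposition}

\begin{proof}
We start with a remark. If $H\in\bM$ preserves every cone of level $n$, then it acts on $\hK_n$ as
an element of $\bP$ does. Indeed, its action on $C$ is induced by a homeomorphism $g$ supported in
the discs of level $n$. Then $g$ commutes with $\hK_n$, and $Hg^{-1}\in\bP$.

Let $H\in N_{\bM}(\hB)$ and $n\geq2$. The group $V$ is transitive on the ordered partitions of $C$
into $2^n$ nonempty clopen sets. After multiplying $H$ by an element of $\B$, we may thus assume
that it acts on $\hK_n$ as some $H'\in\bP$. Since $\hK_n$ is topologically finitely generated,
$H'\hK_nH'^{-1}\subset\hK_m$ for some $m\geq n$. Let $X$ be a transversal of level $m$, and choose
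$\kappa\in\hK_m$ with $p_X(\kappa)=p_X(H')$. For $y\in\hK_n$, the element
$(H'yH'^{-1})(\kappa y\kappa^{-1})^{-1}$ lies in $\hK_m\cap\ker p_X$, and is trivial in every
abelian quotient of $\bP$. By Lemma \ref{inj} it is trivial. So $H$ is locally inner.

Conversely, suppose that $H\sigma$ is locally inner, with $H\in\bM$ and $\sigma\in\GT$. Then
$\sigma$ acts on $\hK_3$ as some $g\in\bM$, so $gt_vg^{-1}=t_v^{\lambda(\sigma)}$ for $|v|=3$. For
$|X|=4$, the element $p_X(gt_vg^{-1})$ is nontrivial exactly when $X$ has two points in $g(C_v)$.
Hence $g(C_v)$ is $C_v$ or its complement. The eight sets $g(C_v)$ are disjoint, so $g(C_v)=C_v$.
By the remark, $\sigma$ is inner on $\hG_X$ for a transversal $X$ of level $3$. Thus $\sigma=1$.
\end{proof}

\subsection{Lifting the automorphisms of $V$}

By Rubin's theorem, part 2 follows from the next proposition. Its proof realizes on discs the
amalgamation of states from Williams' theory of one-sided shifts (\cite{Wi}).

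\begin{proposition}
A homeomorphism $h$ of $C$ which normalizes $V$ extends to a homeomorphism $H$ of $S^2$ which
normalizes $\B$.
\end{proposition}

\begin{proof}
For a word $v$, put $u_v=hs_vh^{-1}:C\to C$. The germs of $s_v$ on $C$ are germs of elements of $V$,
and hence so are those of $u_v$. The diameter of $u_v(C)=h(C_v)$ tends to $0$ as $|v|\to\infty$. We
shall extend $u_0$ and $u_1$ to embeddings $U_0,U_1$ of $D$ into itself, and conjugate the pair
$(s_0,s_1)$ to the pair $(U_0,U_1)$.

\smallskip\noindent
{\em Step 1: an invariant family of discs.} Say that a map is rigid on the cone $C_z$ if it agrees
there with some $s_{z'}s_z^{-1}$. Call a cone {\em good} if all the maps $u_v$ are rigid on it.
Choose $l$ such that $u_0$ and $u_1$ are rigid on the cones of level $l$. Choose $n$ such that each
$u_v(C)$ with $|v|\geq n$ lies in one cone of level $l$. If the $u_v$ with $|v|\leq n$ are rigid on
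a cone, then so are all the others, by induction on $|v|$. Hence all small cones are good, and the
maximal good cones form a finite partition of $C$.

Let $E_0$ be the union of the discs of these maximal cones. Each $u_i$ maps good cones to good cones.
So the rigid extensions of $u_0$ and $u_1$ are embeddings $U_0,U_1:E_0\to E_0$ with disjoint images.

\smallskip\noindent
{\em Step 2: reduction to one disc.} A {\em model} is an abstract finite disjoint union of discs
$E\supset E_0$, with extensions of $U_0,U_1$ to embeddings $E\to E$ having disjoint images, such that:
\begin{itemize}
\item every component of $E$ meets $E_0$, and $U_v(E)\subset E_0$ for all long words $v$;
\item every component of $E_0$ or of $U_i(E)$ is either a component of $E$ or interior to $E$.
\end{itemize}
Here $U_v$ is the composite of the $U_i$ corresponding to $v$. The surface $E_0$ is a model.

Suppose that a model $E$ is disconnected. For long $v$, the set $U_v(E)$ lies in one component,
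because $u_v(C)$ is small. So there are two components $E'\neq E''$ such that, for each $i$, the
discs $U_i(E')$ and $U_i(E'')$ lie in a common component. Otherwise two components could be kept apart
by arbitrarily long words.

Glue a pair of pants to $\partial E'$ and $\partial E''$, so that $E'$ and $E''$ become part of one
new disc. For each $i$, join $U_i(E')$ to $U_i(E'')$ by an arc in the interior of $E$. Choose the two
arcs disjoint, with interiors missing $U_0(E)\cup U_1(E)$. Extend $U_i$ by mapping the new disc onto a
thin neighbourhood of the union of $U_i(E')$, $U_i(E'')$ and the arc. The new maps have their images in
the old $E$. So we obtain a model with one component fewer.

Eventually the model is a single disc. We identify it with $D$ by a homeomorphism which is the identity
on $E_0$. The discs $U_0(D)$ and $U_1(D)$ are then disjoint and interior to $D$. The diameter of
$U_v(D)$ tends to $0$ as $|v|\to\infty$. Indeed, $U_{v''}(D)$ lies in a component of $E_0$ for all $v''$
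of some fixed level, and $U_{v'}$ maps this component onto the disc of a cone contained in $u_{v'}(C)$.

\smallskip\noindent
{\em Step 3: the conjugacy.} Let $\Pi$ be the pair of pants bounded by
$\partial D,\partial D_0,\partial D_1$. Choose a homeomorphism $H_0$ from $\Pi$ onto the closure of
$D\setminus(U_0(D)\cup U_1(D))$, equal to the identity on $\partial D$ and to $U_is_i^{-1}$ on
$\partial D_i$. Define $H$ to be $U_vH_0s_v^{-1}$ on $s_v(\Pi)$, to be $h$ on $C$, and to be the identity
outside $D$. The discs $U_v(D)$ contain $h(C_v)$ and shrink to points. So $H$ is a homeomorphism of
$S^2$, and $Hs_v=U_vH$ on $D$.

It follows that $H$ conjugates $s_{v'}s_v^{-1}$ to $U_{v'}U_v^{-1}$, which is rigid at each point of
$h(C_v)$. Hence $H\B H^{-1}\subset\B$. This subgroup contains $K^*_\infty$ and maps onto $V$, so it is
all of $\B$.
\end{proof}

\subsection{The kernel}

For part 3 we repeat one mapping class at every occurrence of a marker word, as in Hedlund's
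construction of automorphisms of the shift (\cite{He}).

Let $n\geq2$ and $r=2^n+1$. Let $S$ be the disc $D$ minus the interiors of the discs of level $n$. Its
pure mapping class group is $\Gamma_{0,r}\times\Z^r$, where the second factor is generated by the
boundary twists. Put $z=10^n$. For $y\in\hG_{0,r}$ and a word $v$, let $y_v\in\hK_\infty$ be the copy
of $y$ carried by the subsurface $s_{vz}(S)$.

If $vz$ is a proper prefix of $v'z$, then $|v'|-|v|>n$. So the subsurfaces $s_{vz}(S)$ are pairwise
disjoint, and
\[y\mapsto H_y=\prod_v y_v\]
is a homomorphism $\hG_{0,r}\to\bP$. Almost all factors of $H_y$ commute with a given $\hK_m$, so $H_y$
normalizes $\hK_\infty$. An element $g\in\B$ induces a bijection between two cofinite sets of words, with
$gy_vg^{-1}=y_{g(v)}$. So $gH_yg^{-1}H_y^{-1}\in\hK_\infty$. Thus $H_y$ normalizes $\hB$, and its image in
$\GT\times\Out(V)$ is trivial.

Suppose that $H_y$ acts as an inner automorphism. By the uniqueness in Proposition \ref{rigid}, it lies
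in some $\hK_m$. Take a word $v$ of level $m$. Let $X$ consist of one point of $C$ in each of the $2^n$
inner holes of $s_{vz}(S)$, and one point of $C_{(vz)^-}\setminus C_{vz}$. Since $X\subset D_v$, one has
$p_X(\hK_m)=1$. On the other hand $p_X(y_{v'})=1$ for $v'\neq v$, because either $D_{v'z}$ contains at most
one point of $X$, or $X$ lies in a single hole of $s_{v'z}(S)$. So $p_X(H_y)=p_X(y_v)$, and this is $y$
under the identification $\hG_X=\hG_{0,r}$. Hence $y=1$. The group $\hG_{0,r}$ therefore embeds into the
kernel, which completes the proof of Theorem \ref{mainB}.\hfill$\square$

\end{document}
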